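\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[The norm of a polynomial factor]
{A short proof of Pritsker's theorem on the norm of a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C10, 30C85; Secondary 31A15}
\keywords{Polynomial factors, uniform norm, logarithmic capacity,
equilibrium measure, separation theorem}

\begin{abstract}
Let $E$ be a plane compact set of positive capacity. Pritsker determined the
least $C$ for which $\|q\|_E\le C^n\|p\|_E$ whenever $q$ is a monic divisor of a
monic polynomial $p$ of degree $n$. His proof of sharpness depends on the
asymptotic theory of Fekete points. We derive sharpness directly from the
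definition of the equilibrium measure, by separating two convex sets. The
argument applies to regular and irregular sets alike.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\C$ be compact, and write $\|f\|_E:=\max_{z\in E}|f(z)|$. We denote
by $C_E$ the least constant $C>0$ such that
\begin{equation}\label{1.1}
\|q\|_E\le C^n\,\|p\|_E
\end{equation}
holds for all monic complex polynomials $p$ of degree $n\ge1$ and all monic
divisors $q$ of $p$, the divisors $1$ and $p$ included.

Bounds of this kind were first studied on the closed unit disk, in connection
with the factorization of integer polynomials. After the estimates of Mignotte
\cite{Mi}, Granville \cite{Gr} and Glesser \cite{Gl}, Boyd \cite{Boy} found
the exact value for that set, namely
\[
\exp\left(\frac1\pi\int_0^{2\pi/3}\log\Bigl(2\cos\frac t2\Bigr)\,dt\right)
=1.38135\ldots.
\]
Borwein \cite{Bor} treated segments by means of Chebyshev polynomials, and his
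results pointed to the value $C_{[-2,2]}=1.9081\ldots$.

Pritsker \cite{Pr1} then computed $C_E$ for every $E$ of positive capacity; see
also the survey \cite{Pr3}. His upper bound for $C_E$ extends Boyd's argument
and is short. His lower bound tests \eqref{1.1} on the Fekete polynomials $F_n$
of $E$, and requires two theorems about them:
\begin{equation}\label{1.2}
\|F_n\|_E^{1/n}\to\capa(E)
\qquad\text{and}\qquad
\frac1n\sum_{F_n(a)=0}\delta_a\stackrel{*}{\to}\mu_E,
\end{equation}
where $\mu_E$ is the equilibrium measure. Behind \eqref{1.2} stand the
Fekete--Szeg\H{o} theorem on the transfinite diameter and the uniqueness theorem
for $\mu_E$. For a related inequality on potentials, Pritsker and Saff \cite{PS}
showed that $\mu_E$ itself can serve as the test measure when $E$ is regular,
but they also rely on \eqref{1.2} for general sets.

We give a proof of Pritsker's theorem that uses none of this theory. If
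\eqref{1.1} holds with some $C$, then the Hahn--Banach theorem supplies a
probability measure on $E$ whose potential is at least $\log^+|z-u|-\log C$
on $E$, for any chosen $u\in E$. Comparing that measure with $\mu_E$ gives the
lower bound at once. The only property of $\mu_E$ involved is that it maximizes
the energy. For the upper bound we keep the argument of Boyd and Pritsker.

The separation step is modeled on Bishop's construction of Jensen measures
\cite{Bi}. Closely related minimax arguments for capacities and Chebyshev
constants appear in Fuglede \cite{Fu}, Ohtsuka \cite{Oh}, and Farkas and
R\'ev\'esz \cite{FR}. The comparison with $\mu_E$ is the classical first
variation of the energy. Our contribution is the observation that these two
steps replace \eqref{1.2} altogether.

\section{Results}

We follow the sign conventions of \cite{Ra}. For Borel probability measures
$\sigma,\tau$ on $E$, set
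\[
U^\sigma(z):=\int\log|z-t|\,d\sigma(t),\qquad
I(\sigma,\tau):=\int U^\sigma\,d\tau,\qquad I(\sigma):=I(\sigma,\sigma).
\]
The kernel is bounded above on $E\times E$, so that
$I(\sigma,\tau)=I(\tau,\sigma)\in[-\infty,\infty)$. The {\it capacity}
$\capa(E)$ and, when it is positive, the {\it equilibrium measure} $\mu_E$ are
defined by
\begin{equation}\label{2.1}
\log\capa(E)=\max_\sigma I(\sigma)=I(\mu_E).
\end{equation}
Let $\Omega$ be the component of $\ov\C\setminus E$ containing $\infty$. The set
$E$ is {\it regular} if $\Omega$ is regular for the Dirichlet problem. This
is equivalent to the condition $U^{\mu_E}=\log\capa(E)$ on $\partial\Omega$
\cite[Theorem 4.2.4]{Ra}.

\begin{thm}[Pritsker \cite{Pr1}]\label{thm1}
For every compact set $E\subset\C$ with $\capa(E)>0$,
\begin{equation}\label{2.2}
C_E=\frac1{\capa(E)}\,\max_{u\in\partial E}\,
\exp\left(\int_{|z-u|\ge1}\log|z-u|\,d\mu_E(z)\right).
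\end{equation}
For regular $E$, this can be written as
\begin{equation}\label{2.3}
C_E=\max_{u\in\partial E}\,
\exp\left(-\int_{|z-u|\le1}\log|z-u|\,d\mu_E(z)\right).
\end{equation}
\end{thm}

The constant does not decrease if \eqref{1.1} is required only for large $n$, or
only for divisors other than $1$ and $p$. To see this, fix $a\notin E$, apply
\eqref{1.1} to the divisor $(z-a)q^k$ of $(z-a)^2p^k$, take $k$-th roots and let
$k\to\infty$. Thus $C_E$ is also asymptotically sharp as $n\to\infty$. Its
values for all disks and segments are worked out from \eqref{2.2} in \cite{Pr1}.

The lower bound for $C_E$ is a special case of the following statement.

\begin{prop}\label{prop1}
Let $\capa(E)>0$, and let $h$ be a bounded real Borel function on $E$. Suppose
that
\begin{equation}\label{2.4}
\sum_{k=1}^n h(z_k)\le\max_{t\in E}\sum_{k=1}^n\log|t-z_k|
\end{equation}
for all $n\ge1$ and all $z_1,\dots,z_n\in E$, not necessarily distinct. Then
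\[
\int h\,d\mu_E\le\log\capa(E).
\]
\end{prop}

For constant $h$, this is the classical fact that the Chebyshev constant does
not exceed the capacity. The choice $h(z)=\log\max_{t\in E}|t-z|-\log M$ gives
the sharpness of the constant found in \cite{Pr2} for the inequality
$\prod_j\|p_j\|_E\le M^n\|\prod_jp_j\|_E$, where $n=\sum_j\deg p_j$. Unlike
\eqref{1.2}, our argument does not exhibit extremal polynomials, which
Theorem \ref{thm1} does not call for.

\section{Proofs}

Write $\mu:=\mu_E$, $U:=U^\mu$ and $c:=\capa(E)$. Apart from the maximum
principle, the one result of potential theory needed for \eqref{2.2} is
Frostman's inequality \cite[Theorem 3.3.4]{Ra}:
\begin{equation}\label{3.1}
U(z)\ge\log c,\qquad z\in\C.
\end{equation}
It is used in the upper bound and in passing to \eqref{2.3}, but not in the
lower bound.

\begin{proof}[Proof of Theorem \ref{thm1}]
The integral in \eqref{2.2} is the continuous function
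\[
H(u):=\int\log^+|z-u|\,d\mu(z),
\]
and we have to show that $\log C_E=\max_{\partial E}H-\log c$.

Let $p(z)=\prod_{k=1}^n(z-z_k)$. The function $v:=\log|p|-n(U-\log c)$ is
subharmonic in $\ov\C\setminus E$, the singularities at $\infty$ canceling. By
\eqref{3.1} we have $v\le\log|p|$ in $\C$. Hence $\log\|p\|_E$ bounds $v$ on $E$
and bounds its upper limits at $\partial E$. The maximum principle gives
$v\le\log\|p\|_E$ in all of $\C$, which is the Bernstein--Walsh inequality. The
mean of $\log|t-z|$ over the circle $|t-u|=1$ is $\log^+|z-u|$. Averaging $v$
over this circle, we therefore get
\[
\sum_{k=1}^n\log^+|z_k-u|\le\log\|p\|_E+n\bigl(H(u)-\log c\bigr).
\]
If $q$ is a monic divisor of $p$, then the left side is at least $\log|q(u)|$.
Choosing $u\in\partial E$ with $|q(u)|=\|q\|_E$, we find that
$\log C_E\le\max_{\partial E}H-\log c$.

Conversely, let \eqref{1.1} hold with a constant $C$, and fix $u\in\partial E$.
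Given $z_1,\dots,z_n\in E$, let $p(z)=\prod_{k=1}^n(z-z_k)$, and let $q$ be the
product of those factors for which $|z_k-u|>1$. Then
\[
\sum_{k=1}^n\log^+|z_k-u|=\log|q(u)|\le n\log C+\log\|p\|_E.
\]
This is \eqref{2.4} for $h(z)=\log^+|z-u|-\log C$. By Proposition \ref{prop1},
$H(u)-\log c\le\log C$, and \eqref{2.2} is proved.

Finally, if $E$ is regular, then $U=\log c$ on $\partial\Omega$. Since $U$ is
subharmonic, the maximum principle and \eqref{3.1} extend this equality to
$\C\setminus\Omega\supset E$. For $u\in\partial E$ we then have
\[
H(u)-\log c=H(u)-U(u)=-\int_{|z-u|\le1}\log|z-u|\,d\mu(z),
\]
which turns \eqref{2.2} into \eqref{2.3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
For $z,t\in E$, put $f_z(t):=\log|t-z|-h(z)$. By \eqref{2.4}, every average
$(f_{z_1}+\dots+f_{z_n})/n$ is nonnegative at some point of $E$. In the real
Banach space $C(E)$, let $K$ be the closure of the set of functions that
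majorize at least one such average. Since points may be repeated, the midpoint
of two averages is again an average. Thus $K$ is closed and midpoint convex, and
hence convex. Every $\varphi\in K$ has $\max_E\varphi\ge0$, so $K$ is disjoint
from the open convex cone $N$ of strictly negative functions.

By the Hahn--Banach separation theorem \cite[Theorem 3.4(a)]{Ru}, there are a
continuous linear functional $\Lambda$ and a real $\gamma$ with
$\Lambda\psi<\gamma\le\Lambda\varphi$ for all $\psi\in N$ and $\varphi\in K$. As
$N$ is a cone, $\Lambda\psi\le0\le\gamma$. So $\Lambda$ is a nonzero positive
functional, that is, a positive multiple of a probability measure $\nu$ on $E$,
and $\int\varphi\,d\nu\ge0$ for $\varphi\in K$. Taking $\varphi=\max(f_z,-j)$
and letting $j\to\infty$, we obtain by monotone convergence
\begin{equation}\label{3.2}
U^\nu(z)\ge h(z),\qquad z\in E.
\end{equation}

In particular, $I(\nu)$ and $I(\nu,\mu)$ are finite. By \eqref{2.1}, as
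$s\downarrow0$,
\[
I(\mu)\ge I\bigl((1-s)\mu+s\nu\bigr)
=I(\mu)+2s\bigl(I(\nu,\mu)-I(\mu)\bigr)+O(s^2),
\]
so that $I(\nu,\mu)\le I(\mu)$. Integrating \eqref{3.2} against $\mu$ now yields
\[
\int h\,d\mu\le I(\nu,\mu)\le I(\mu)=\log c. \qedhere
\]
\end{proof}

\end{document}
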